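\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb, latexsym}

\newcommand{\HW}{\textup{Conv}(W\mu)}
\newcommand{\nM}{\nu_M}
\newcommand{\KmK}{\tilde{K}\pi^{\mu}\tilde{K}}
\newcommand{\OL}{\mathcal{O}_L}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{MT}{Theorem}
\newtheorem*{CM}{Converse to Mazur's Inequality}
\newtheorem{fact}{Fact}

\numberwithin{equation}{section}

\begin{document}

\title[The converse to Mazur's inequality]{A short proof of the converse to
Mazur's inequality \\ for split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}
The purpose of this note is to derive the converse to Mazur's inequality,
for all split groups at once, from one inner product estimate and one identity
between $2\times 2$ matrices. The notation is mostly that of
Leigh~\cite{Lei02}.

Fix a finite extension $F$ of ${\mathbb Q}_p$ with uniformizer $\pi$. Write
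$L$ for the completed maximal unramified extension of $F$, $\OL$ for its
valuation ring, and $\sigma$ for its Frobenius over $F$. Take a split
connected reductive group $G$ over $F$, a split maximal torus $T$, and a Borel
subgroup $B=TU$. We use their Chevalley models over ${\mathbb Z}$ and put
$\tilde K=G(\OL)$. The Weyl group $W$ acts on $X=X_*T$ and on
$\mathfrak a=X\otimes{\mathbb R}$, and $\pi^\lambda$ stands for
$\lambda(\pi)$. The simple roots are $\{\alpha_i\}_{i\in I}$, and $x\leq y$
means that $y-x$ is a nonnegative real combination of the $\alpha_i^\vee$.

Throughout, $P=MN$ is a parabolic subgroup containing $B$, with Levi factor
$M\supseteq T$, and $I_M\subseteq I$ indexes the simple roots of $M$. Dividing
$X$ by the coroot lattice of $M$ gives a map $\varphi_M:X\rightarrow X_M$. We
identify $X_M\otimes{\mathbb R}$ with $\mathfrak a^{W_M}$, so that the
projection $pr_M:\mathfrak a\rightarrow\mathfrak a^{W_M}$ induced by
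$\varphi_M$ is the average over the Weyl group $W_M$ of $M$. The Kottwitz
homomorphism $\kappa_M:M(L)\rightarrow X_M$ sends $\pi^\lambda$ to
$\varphi_M(\lambda)$ and is trivial on $M(\OL)$ and on $(U\cap M)(L)$. These
conventions include the case $M=G$.

Let $B(G)$ be the set of orbits in $G(L)$ under $\sigma$-conjugation
$b\mapsto g^{-1}b\sigma(g)$, and let $\bar\nu(b)\in\mathfrak a$ be the dominant
Newton point of $b$. For dominant $\mu\in X$, the subset $B(G,\mu)$ is cut out
by the conditions $\kappa_G(b)=\varphi_G(\mu)$ and $\bar\nu(b)\leq\mu$.
Mazur's inequality, in the form due to Rapoport and Richartz~\cite{RR96}, says
that every class meeting $\KmK$ lies in $B(G,\mu)$. The main theorem is the
opposite implication.

\begin{CM}
Let $G$ be any split connected reductive group over $F$, and let $\mu\in X$ be
dominant. Every $\sigma$-conjugacy class $b\in B(G,\mu)$ contains an element
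of $\KmK$.
\end{CM}

Kottwitz and Rapoport~\cite{KR03} proved this for $GL_n$ and $GSp_{2n}$ (for
$GL_n$ see also~\cite{FR05}), and Leigh~\cite{Lei02} proved it when all
components of the Dynkin diagram are classical. The statement above is due to
Gashi~\cite{Gas10}, who also treats unramified groups; for a further extension
see~\cite[Thm.~7.1]{He14}. Nie~\cite{Nie23} gave another proof, by determining
the Newton strata in a loop analogue of Steinberg's cross-section.

The proofs in \cite{KR03}, \cite{Lei02} and \cite{Gas10} have two parts. The
first is the criterion \cite[Prop.~4.6]{KR03}, which rests on Rapoport's
positivity theorem for the Satake isomorphism~\cite{Rap00}. The second
concerns the set
\[
P_\mu=\{\lambda\in X:\varphi_G(\lambda)=\varphi_G(\mu)\textrm{ and }
\lambda\in\HW\}
\]
and is the following statement, which we will also reprove.

\begin{MT}
For any split $G$, an element $\nu_1\in X_M$ belongs to $\varphi_M(P_\mu)$ if
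and only if
\begin{enumerate}
\item[$(i)$] its image in $X_G$ is $\varphi_G(\mu)$, and
\item[$(ii)$] its image $\nM\in\mathfrak a^{W_M}$ lies in $\HW$.
\end{enumerate}
\end{MT}

Leigh and Gashi both choose a lift of $\nu_1$ to $X$, move it into the
dominant chamber, and check that the result is still at most $\mu$. Leigh does
this type by type. Gashi uses minuscule Weyl group elements~\cite{GS11} in the
simply laced case and then folds.

Our proof of the converse uses neither this theorem nor the criterion nor the
positivity theorem. Beyond the structure theory of split groups, including
the Cartan decomposition, it needs three standard facts from Kottwitz's
description of $B(G)$. None of them involves $\mu$, and all three are used
in~\cite{KR03} as well. Recall that an element of $M(L)$ is basic if its
Newton homomorphism is central in $M$.

\begin{fact}[{\cite[\S 6]{Kot85}, \cite[\S 5.1]{Kot97}}]\label{levi}
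Let $b\in B(G)$ and let $M$ be the centralizer of $\bar\nu(b)$. Then $b$
contains a basic element $b_M$ of $M(L)$ such that $\kappa_M(b_M)$ has image
$\bar\nu(b)$ in $\mathfrak a^{W_M}$ and image $\kappa_G(b)$ in $X_G$.
\end{fact}

\begin{fact}[{\cite[4.3, 5.6]{Kot85}}]\label{basic}
An element of $M(F)$ is basic if one of its positive powers is $\pi^\zeta$
with $\zeta\in X$ central in $M$. Two basic elements of $M(L)$ with the same
image under $\kappa_M$ are $\sigma$-conjugate.
\end{fact}

\begin{fact}[{\cite[3.6]{Kot97}}]\label{radical}
For $m\in M(L)$ and $n\in N(L)$, the elements $nm$ and $m$ are
$\sigma$-conjugate.
\end{fact}

Our strategy is to start at $\mu$ and walk down to a lift of $\nu_1$, one
simple coroot at a time. Call a subset $S\subseteq X$ \emph{descending} if,
for all $i\in I$,
\[
\lambda\in S\ \textrm{ and }\ \langle\lambda,\alpha_i\rangle>0
\quad\Longrightarrow\quad\lambda-\alpha_i^\vee\in S.
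\]
Section~\ref{Rsect} shows that the walk can be made inside any descending set
containing $\mu$, so the lift never has to be made dominant. Taking this set
to be $P_\mu$ gives the Theorem (Section~\ref{Psect}). Taking it to be the set
of $\lambda$ for which $U(L)\pi^\lambda$ meets $\KmK$ gives the converse to
Mazur's inequality (Section~\ref{Ksect}). The last two sections are
independent of each other.

\section{A rounding lemma}\label{Rsect}

When all the $r_i$ below are integers, the next proof is the classical
argument for saturated sets of weights \cite[\S 13.4, Lemma~B]{Hum72}. Our
observation is that it still works for real $r_i$: the coordinates in which
the walk overshoots contribute with the favorable sign.

\begin{lem}\label{round}
Let $S$ be descending and let $\mu\in S$. Let $\beta\in\mathfrak a$ be
dominant, with $\mu-\beta=\sum_{i\in I}r_i\alpha_i^\vee$ and all $r_i\geq0$.
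Then $\mu-\sum_{i\in I}\lceil r_i\rceil\alpha_i^\vee$ belongs to $S$.
\end{lem}

\begin{proof}
Consider the elements $\lambda=\mu-\sum k_i\alpha_i^\vee$ of $S$ with integers
$0\leq k_i\leq\lceil r_i\rceil$. One of them is $\mu$. Choose one with
$\sum k_i$ maximal, and put $c_i=r_i-k_i$. Then
$\lambda=\beta+\sum c_i\alpha_i^\vee$, and $k_i<\lceil r_i\rceil$ exactly when
$c_i>0$. So we must show that $D=\{i\in I:c_i>0\}$ is empty.

Suppose it is not, and put $\delta=\sum_{i\in D}c_i\alpha_i^\vee\neq0$. For a
$W$-invariant inner product on $\mathfrak a$ we have
\begin{equation}\label{estimate}
(\lambda,\delta)=(\beta,\delta)+(\delta,\delta)
+\sum_{j\notin D}\sum_{i\in D}c_jc_i\,(\alpha_j^\vee,\alpha_i^\vee)>0.
\end{equation}
Indeed, $(\beta,\delta)\geq0$ because $\beta$ is dominant, and in the double
sum both $c_jc_i$ and $(\alpha_j^\vee,\alpha_i^\vee)$ are at most zero. Hence
some $i\in D$ has $(\lambda,\alpha_i^\vee)>0$, that is,
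$\langle\lambda,\alpha_i\rangle>0$. Then $\lambda-\alpha_i^\vee\in S$ and
$k_i+1\leq\lceil r_i\rceil$, contrary to maximality.
\end{proof}

For instance, if $G=GL_3$, $\mu=(2,0,0)$ and $\beta=(1,\frac12,\frac12)$, the
walk is $(2,0,0)$, $(1,1,0)$, $(1,0,1)$. When $\beta$ is a Newton point, the
endpoint is the best integral approximation of Hamacher and Viehmann
\cite[\S 2.1]{HV18}; a similar rounding defines the lift in~\cite{Gas10}. We
check next that the endpoint has the right image in $X_M$.

\begin{lem}\label{lift}
Let $S$ be descending and let $\mu\in S$. Suppose that $\nu_1\in X_M$ has
image $\varphi_G(\mu)$ in $X_G$, and that its image $\nM\in\mathfrak a^{W_M}$
is dominant and satisfies $\nM\leq\mu$. Then $\nu_1\in\varphi_M(S)$.
\end{lem}

\begin{proof}
Write $\mu-\nM=\sum r_i\alpha_i^\vee$. By Lemma~\ref{round}, the coweight
$\lambda=\mu-\sum\lceil r_i\rceil\alpha_i^\vee$ is in $S$. Let $\nu\in X$ be
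any lift of $\nu_1$. By hypothesis $\nu=\mu-\sum n_i\alpha_i^\vee$ with
$n_i\in{\mathbb Z}$. Since $\nu-\nM$ is in the real span of the coroots of
$M$, we have $r_i=n_i$ for $i\notin I_M$. Thus
$\lambda-\nu=\sum_{i\in I_M}(n_i-\lceil r_i\rceil)\alpha_i^\vee$, and
$\varphi_M(\lambda)=\nu_1$.
\end{proof}

\section{The proof for $P_\mu$}\label{Psect}

\begin{lem}\label{descP}
The set $P_\mu$ is descending.
\end{lem}

\begin{proof}
Let $\lambda\in P_\mu$ and $d=\langle\lambda,\alpha_i\rangle\geq1$. Then
$\lambda-\alpha_i^\vee$ lies on the segment from $\lambda$ to its reflection
$\lambda-d\alpha_i^\vee$, hence in $\HW$. Its image in $X_G$ is that
of~$\lambda$.
\end{proof}

\begin{thm}\label{MTP}
An element $\nu_1\in X_M$ lies in $\varphi_M(P_\mu)$ if and only if it
satisfies $(i)$ and $(ii)$.
\end{thm}

\begin{proof}
The conditions are necessary because averaging over $W_M$ preserves $\HW$.

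Conversely, assume $(i)$ and $(ii)$. As in~\cite{Lei02}, we first change $B$
to make $\nM$ dominant. Pick $z\in\mathfrak a^{W_M}$ on which only the roots
of $M$ vanish, so close to $\nM$ that every root positive on $\nM$ is positive
on $z$. Replace $B$ by a Borel subgroup containing $T$ for which $z$ is
dominant. Then $\nM$ is dominant, and $M$, being the centralizer of $z$, is
still a standard Levi subgroup. Replace $\mu$ by the element of $W\mu$ which
is now dominant; this changes neither $P_\mu$ nor the two conditions.

Since $w\mu\leq\mu$ for all $w\in W$, condition $(ii)$ gives $\nM\leq\mu$. By
Lemmas~\ref{descP} and~\ref{lift}, $\nu_1\in\varphi_M(P_\mu)$.
\end{proof}

\section{The proof for $\KmK$}\label{Ksect}

We now work with the set
\[
S_\mu=\{\lambda\in X: U(L)\pi^\lambda\cap\KmK\neq\emptyset\},
\]
which visibly contains $\mu$. The theorems of Satake and Rapoport show that
$S_\mu=P_\mu$ (see~\cite{Rap00}). We need only the following weaker property,
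and the usual reduction to $SL_2$ proves it directly.

\begin{lem}\label{descS}
The set $S_\mu$ is descending.
\end{lem}

\begin{proof}
Let $\lambda\in S_\mu$, and let $\alpha$ be a simple root with
$d=\langle\lambda,\alpha\rangle\geq1$. Write $x(t)$ and $y(t)$ for the images
of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$ under the
homomorphism $SL_2\rightarrow G$ over ${\mathbb Z}$ attached to $\alpha$. They
lie in $\tilde K$ when $t\in\OL$. For every $t\in L$ they normalize
$U^\prime(L)$, where $U^\prime$ is generated by the root subgroups of the
positive roots other than $\alpha$.

By assumption $\KmK$ contains an element $g=u\,x(t)\pi^\lambda$ with
$u\in U^\prime(L)$ and $t\in L$. If $t\in\pi\OL$, replace $g$ by $x(1)g$,
which has the same form with $t+1$ in place of $t$. We may therefore assume
that $t\notin\pi\OL$, so that $a=(\pi-1)/t$ lies in $\OL$. Since $1+at=\pi$,
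\begin{equation}\label{matrix}
\begin{pmatrix}1&0\\a&1\end{pmatrix}
\begin{pmatrix}1&t\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-a/\pi&1\end{pmatrix}
=\begin{pmatrix}1&t/\pi\\0&1\end{pmatrix}
\begin{pmatrix}\pi^{-1}&0\\0&\pi\end{pmatrix}.
\end{equation}
Put $u^\prime=y(a)\,u\,y(-a)\in U^\prime(L)$. Using
$\pi^\lambda y(s)=y(\pi^{-d}s)\pi^\lambda$ and then (\ref{matrix}), we get
\[
y(a)\,g\,y(-\pi^{d-1}a)
=u^\prime\,y(a)\,x(t)\,y(-a/\pi)\,\pi^\lambda
=u^\prime\,x(t/\pi)\,\pi^{\lambda-\alpha^\vee}.
\]
The left side is in $\KmK$ because $d\geq1$. Hence
$\lambda-\alpha^\vee\in S_\mu$.
\end{proof}

It remains to produce an element in the given class. For this we use a Coxeter
element of $W_M$, following Kottwitz and Rapoport
\cite[Prop.~4.1 and Lemma~4.4]{KR03}.

\begin{thm}\label{MTK}
Every $b\in B(G,\mu)$ meets $\KmK$.
\end{thm}

\begin{proof}
Take $M$ and $b_M$ as in Fact~\ref{levi}, and put $\nu_1=\kappa_M(b_M)$. The
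image of $\nu_1$ in $X_G$ is $\varphi_G(\mu)$, and $\nM=\bar\nu(b)$ is
dominant and at most $\mu$. By Lemmas~\ref{descS} and~\ref{lift}, $\KmK$
contains an element $u\pi^\lambda$ with $u\in U(L)$ and
$\varphi_M(\lambda)=\nu_1$. As $U=N\,(U\cap M)$, we can write this element as
$nm$ with $n\in N(L)$, $m\in M(L)$ and $\kappa_M(m)=\nu_1$.

The Cartan decomposition of $M(L)$ provides $k_1,k_2\in M(\OL)$ and $\xi\in X$
with $k_1mk_2=\pi^\xi$. Let $w$ be the product, in any order, of the simple
reflections of $M$, and let $\dot w\in M({\mathbb Z})$ represent it. Put
$b^\prime=\pi^\xi\dot w\in M(F)$ and $n^\prime=k_1nk_1^{-1}\in N(L)$. Then
\[
n^\prime b^\prime=k_1(nm)k_2\dot w\in\KmK
\qquad\textrm{and}\qquad\kappa_M(b^\prime)=\nu_1.
\]

Since $W$ and $T({\mathbb Z})$ are finite, $\dot w^h=1$ for some $h\geq1$.
Thus $(b^\prime)^h=\pi^\zeta$, where $\zeta=\xi+w\xi+\cdots+w^{h-1}\xi$ is
fixed by $w$. When the factors of $w$ are applied to $\zeta$ in turn, each
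subtracts a multiple of a different simple coroot. These multiples add up to
zero, so they all vanish. Hence every factor fixes $\zeta$, which means that
$\zeta$ is central in $M$.

By Fact~\ref{basic}, $b^\prime$ is basic and is $\sigma$-conjugate to $b_M$.
By Fact~\ref{radical}, $n^\prime b^\prime$ is $\sigma$-conjugate to
$b^\prime$. So $n^\prime b^\prime$ lies both in the class $b$ and in $\KmK$.
\end{proof}

\end{document}
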